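\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\Plane}{\mathbb{R}^2}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\I}{\mathcal{I}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}

\title{The $(1|1)_R$-Centroid Problem on the Plane in Optimal Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
In Drezner's $(1|1)_R$-centroid problem, a leader places a facility among $n$ weighted customers on the plane, and a follower replies with a facility at distance at least $R$ from it. The leader wants to lose as little weight as possible. Yu, Lin and Lee solved the problem in $O(n^2\log n)$ time. For $R=0$ and equal weights it is the Tukey median problem, for which Chan gave a randomized $O(n\log n)$-time algorithm, while the best deterministic bound known to us is $O(n\log^3 n)$.

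We give a deterministic $O(n\log n)$-time algorithm for every $R\ge0$ when the weights are equal, or within a polylogarithmic factor of each other. In particular, a planar Tukey median can be found in $O(n\log n)$ time without randomization. For arbitrary positive weights we obtain $O(n\log n)$ expected time and $O(n\log^{O(1)}n)$ deterministic time. We also show that, in the algebraic computation tree model, finding any one optimal location takes $\Omega(n\log n)$ time. For $R=0$ this confirms a conjecture of Chan, Har-Peled and Jones.
\end{abstract}

\section{Introduction}

Competitive location theory goes back to Hotelling \cite{Hot}. Its leader-follower form is due to Hakimi \cite{Hak83} and Drezner \cite{Dre}. In the basic planar version, the leader opens one facility and the follower then opens another. Every customer goes to the nearer facility, and ties go to the leader. A location that minimizes the weight lost to the follower's best reply is a \emph{$(1|1)$-centroid}. If the follower must stay at distance at least $R$ from the leader, it is a \emph{$(1|1)_R$-centroid}.

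Drezner \cite{Dre} gave running times of $O(n^4\log n)$ for $R=0$ and $O(n^5\log n)$ for general $R$. Hakimi \cite{Hak90} lowered the first to $O(n^2\log n)$. Yu, Lin and Lee \cite{YLL} lowered the second to $O(n^2\log n)$ by a parametric search over Drezner's candidate points.

For $R=0$ and equal weights, a centroid is a point of maximum halfplane depth, that is, a \emph{Tukey median}. This case has its own literature. Matou\v{s}ek \cite{Mat91} solved it in $O(n\log^5n)$ time, and Langerman and Steiger \cite{LS03} in $O(n\log^3n)$ time. We know of no better deterministic bound. Chan \cite{Chan} reached $O(n\log n)$ expected time with a randomized technique for implicit linear programs. Chan, Har-Peled and Jones \cite{CHJ} apply that technique to the yolk of a voting game, which is a close relative of the case $R>0$. Computing the maximum depth, or the depth of one point, is known to need $\Omega(n\log n)$ time \cite{ACGST,LS00}. It is conjectured in \cite{CHJ} that the same holds for finding an arbitrary Tukey median.

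In this paper we prove three results. Each holds for every $R\ge0$, and the algorithms need no general position assumption.
\begin{enumerate}
\item A $(1|1)_R$-centroid can be found deterministically in $O(n\log n)$ time if the weights are within a polylogarithmic factor of each other, and in $O(n\log^{O(1)}n)$ time for all weights (Theorem~\ref{thm:det}).
\item For all weights it can be found in $O(n\log n)$ expected time (Theorem~\ref{thm:rand}).
\item Every deterministic or zero-error randomized algorithm needs $\Omega(n\log n)$ time, even for equal weights (Theorem~\ref{thm:lower}).
\end{enumerate}
The first is our main result, and the second is an adaptation of Chan's technique. One case falls short: for unrestricted weights, our deterministic bound exceeds the lower bound by a polylogarithmic factor.

The deterministic algorithm builds on Clarkson's reweighting idea \cite{Cla}. It computes a constant number of trial locations. The constraints violated by $j$ of them are approximated more finely as $j$ grows, and those violated most often are passed exactly to a recursive call. The recursive instances are larger in total than the input. However, they consist of groups of only $n^\delta$ customers, which are cheaper to sort, and this gain outweighs the growth.

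Section~\ref{sec:pre} gives definitions and known tools. Section~\ref{sec:local} shows how to represent the constraints violated at one point. Section~\ref{sec:plane} presents the algorithms and Section~\ref{sec:lower} the lower bound. Section~\ref{sec:end} concludes.

\section{Notations and Preliminary Results}\label{sec:pre}

Let $V$ be a set of $n$ numbered customers on the plane, possibly collinear or coincident. Customer $v$ has weight $w(v)>0$, and $w(S)$ is the total weight of a set $S$. Let $\Phi$ be the ratio of the largest weight to the smallest, and let $\gamma=R/2$. The \emph{weight loss} of a point $x$ is
\[
W^*(x)=\max_{|y-x|\ge R} w(\{v\in V:|v-y|<|v-x|\}),
\]
and a $(1|1)_R$-centroid is a minimizer of $W^*$. We work on the real RAM with square roots. Logarithms are to base 2.

A \emph{direction} is a unit vector. Customer $v$ is \emph{active} for $x$ at direction $u$ if $\ip{v-x}{u}>\gamma$. We say that $v$ is \emph{below} $v'$ at $u$, and write $v\prec_u v'$, if $\ip vu<\ip{v'}u$, or if these values are equal and $v$ has the smaller number. An \emph{arc} is a connected subset of a closed quarter of the unit circle, possibly a single direction.

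\begin{property}\label{pro:basic}
Fix a point $x$ and an arc $I$.
\begin{enumerate}[(a)]
\item The order of two customers changes at most once along $I$.
\item The directions of $I$ at which a customer is active form an arc, possibly empty. We call it the customer's \emph{activity arc}.
\item At each direction, every inactive customer is below every active one.
\end{enumerate}
\end{property}

\begin{proof}
A nonzero linear function of $u$ vanishes at most once on a quarter circle, which gives (a). A direction between $u_1$ and $u_2$ equals $\alpha_1u_1+\alpha_2u_2$ with $\alpha_1,\alpha_2\ge0$ and $\alpha_1+\alpha_2\ge1$, which gives (b). Part (c) is immediate. \qed
\end{proof}

\subsection{Previous approaches}

A follower at $x+du$ with $d>0$ captures $v$ exactly when $\ip{v-x}u>d/2$, so he takes $d$ as small as he may. This gives Drezner's description of the weight loss.

\begin{lemma}[\cite{Dre}]\label{lem:dre}
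$W^*(x)$ is the maximum, over all directions $u$, of the total weight of the customers active for $x$ at $u$.
\end{lemma}

We use three standard tools. A plane \emph{crosses} a set if it meets the set without containing it.

\begin{lemma}[\cite{Mat92}]\label{lem:part}
Given $m$ points in $\mathbb{R}^3$ and $2\le r\le\sqrt m$, one can partition the points, in $O(m\log r)$ deterministic time, into $O(r)$ groups of size $O(m/r)$ with the following property. Each group lies in a relatively open simplex, and every plane crosses $O(r^{2/3})$ of these simplices.
\end{lemma}

\begin{lemma}[\cite{Mat95}]\label{lem:epsnet}
Consider a set system on $N$ elements whose traces on any subset $Y$ can be listed in $|Y|^{O(1)}$ time. One can find, in $O(N)$ deterministic time, $O(1)$ elements that meet every set of size greater than $N/100$.
\end{lemma}

\begin{lemma}[\cite{Cla,GW}]\label{lem:clarkson}
An LP-type problem with $r$ constraints and combinatorial dimension at most $d$ can be solved in an expected number of $O(d\log r)$ iterations. Each iteration solves a subproblem with at most $6d^2$ constraints and tests all $r$ constraints for violation.
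\end{lemma}

\subsection{Instances and relaxations}

The recursion needs a more general problem. A \emph{piece} $\sigma=(I,P,\beta)$ consists of an arc $I$, a nonempty set $P\subseteq V$ and a number $\beta\ge0$. For each $u\in I$ and $v\in P$ it has a \emph{constraint} $(u,v)$ of weight
\[
\omega_\sigma(u,v)=\beta+w(\{q\in P:q\succeq_u v\}).
\]
A pair $(x,k)\in\Plane\times\mathbb{R}$ \emph{violates} this constraint if $v$ is active for $x$ at $u$ and $\omega_\sigma(u,v)>k$. At a fixed direction, the violated constraints of a piece belong to an initial segment of its active customers, listed from below. A piece with one customer is an \emph{atom}. We write $[I,v,\omega]$ for the atom whose constraints have weight $\omega$.

An \emph{instance} $\I$ consists of a \emph{floor} $\kappa$ and finitely many pieces. Its \emph{size} is $\sum|P|$ and its \emph{width} is $\max|P|$. Let $f_\I(x)$ be the least $k\ge\kappa$ such that $(x,k)$ violates no constraint. This function takes finitely many values, and its sublevel sets are intersections of closed halfplanes. The \emph{solution} of $\I$ is the pair $(x,k)$ in which $k=\min f_\I$ and $x$ is the unique point of least norm with $f_\I(x)=k$.

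By Lemma~\ref{lem:dre}, $W^*=f_\I$ for the instance with floor $0$ and the four pieces $(Q,V,0)$, one for each quarter $Q$. This instance has size $4n$ and width $n$. For an instance of size $N$ and width at most $b$, where $b\ge2$, we can evaluate $f_\I(x)$ in $O(N\log b)$ time by sorting the endpoints of the activity arcs in each piece.

An instance $\I'$ is a \emph{relaxation} of $\I$ if its floor is at least $\kappa$ and $f_{\I'}\le f_\I$ everywhere. If the solution of a relaxation violates no constraint of $\I$, then it is the solution of $\I$. Otherwise we call it a \emph{failure}.

\begin{lemma}\label{lem:basis}
For every finite set of failures there are at most six constraints of $\I$ such that each of the failures violates one of them.
\end{lemma}

\begin{proof}
Let $(x^*,k^*)$ solve $\I$. Every failure $(x,k)$ has $\kappa\le k\le k^*$. Associate with constraint $(u,v)$ the closed halfplane of points for which $v$ is inactive at $u$.

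Consider the failures with $k<k^*$, and let $k'$ be their largest value of $k$. The halfplanes of the constraints heavier than $k'$ have no common point. Take a closed disk containing the points of all these failures. By compactness and Helly's theorem, at most three of the halfplanes already have no common point in the disk. Each of these failures violates one of the three constraints.

Now consider a failure $(x,k^*)$. The point $x$ has least norm in a convex set containing $x^*$, and $x\ne x^*$. Hence $|x|<|x^*|$. So some closed disk about the origin contains the points of all such failures and misses the intersection of the halfplanes of the constraints heavier than $k^*$. The same argument gives three more constraints. \qed
\end{proof}

The next lemma is a case of the algorithm of Chazelle and Matou\v{s}ek \cite{CM}.

\begin{lemma}\label{lem:atoms}
An instance of $N$ atoms can be solved in $O(N)$ deterministic time.
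\end{lemma}

\begin{proof}
A pair $(x,k)$ violates $[I,v,\omega]$ when $k<\omega$ and $x$ lies outside a convex region bounded by at most two rays and a circular arc. The arrangement of these regions lets us solve instances of constant size. It also lets us apply Lemma~\ref{lem:epsnet} to the sets of atoms violated by a pair.

Start with the $O(1)$ atoms given by that lemma. Solve the current set recursively, add all violated atoms, and repeat until none is violated. Each round adds at most $N/100$ atoms. An added atom is never violated again, so by Lemma~\ref{lem:basis} at most six rounds fail. Thus $T(N)\le7\,T(6N/100+O(1))+O(N)$, and $T(N)=O(N)$. \qed
\end{proof}

\section{The Constraints Violated at a Point}\label{sec:local}

In Subsection~\ref{ss:net} we approximate a piece by atoms, so that a pair satisfying the atoms violates few constraints at each direction. In Subsection~\ref{ss:cover} we pack such a thin set of violated constraints into small pieces of linear total size.

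Throughout, $m$ and $\rho$ are parameters with $2\le\rho\le m^{\eps}$, and $z=m/\rho^4$. Finitely many bounds of the form $\rho^{O(1)}$ will occur, all with absolute exponents. We fix the absolute constant $\eps\le1/8$ so small that each of them is at most $m^{1/4}$. Note that $z\ge\sqrt m$.

\subsection{Approximating a Piece}\label{ss:net}

Let $L\subseteq V$ and let $I$ be an arc. A \emph{grid} consists of a set $A\subseteq L$ and a partition of $I$ into \emph{elementary arcs}, on each of which the order of $A$ is constant. We add sentinels $-\infty$ and $+\infty$ below and above all customers. Let $E$ be an elementary arc, and let $a'\prec a$ be consecutive on $E$ in $A\cup\{\pm\infty\}$. The \emph{gap} $G(E,a',a)$ is the set of customers of $L$ that are neither below $a'$ throughout $E$ nor above $a$ throughout $E$.

\begin{lemma}\label{lem:grid}
Let $z<|L|\le m$. In $O(|L|\log m)$ time we can compute the following.
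\begin{enumerate}[(a)]
\item A grid with $\rho^{O(1)}$ customers and elementary arcs, in which every gap has at most $z$ customers. We may prescribe two customers of $A$, and $O(\rho^4)$ directions that must each form an elementary arc.
\item A partition of $L$ into $\rho^{O(1)}$ \emph{classes}. For each elementary arc $E$ and each $a\in A$, the members of a class agree on whether they are below $a$ throughout $E$, and on whether they are above $a$ throughout $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lift each customer to $\mathbb{R}^3$, with its number as the third coordinate. Apply Lemma~\ref{lem:part} with $r=C\rho^{12}$ for a large constant $C$. Let $A$ consist of one customer from each group and the prescribed customers. Cut $I$ at its ends, at the prescribed directions, and at the directions orthogonal to a nonzero difference of two points of $A$. The elementary arcs are the cut directions in $I$ and the open arcs between consecutive cuts.

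For fixed $u$ and $a$, the customers below $a$ and those above $a$ are cut out by halfspaces with normal $(u,\eta)$, for a small $\eta>0$. By Property~\ref{pro:basic}(a), a comparison with $a$ holds throughout $E$ if and only if it holds at two directions of $E$ close enough to its ends. Hence a gap is a Boolean combination of four halfspaces. Apart from $O(r^{2/3})$ crossed groups, each group lies inside the gap or is disjoint from it. At most two groups lie inside, because the gap contains no member of $A$ other than $a'$ and $a$. So the gap has $O(m/r^{1/3})$ customers, which is at most $z$ for large $C$.

For (b), draw the line through each $a\in A$ orthogonal to each cut direction. Locate every customer in the arrangement of these lines, and locate its number among the numbers of $A$. This takes $O(\log\rho)$ time per customer after $\rho^{O(1)}$ preprocessing. The two locations determine all the required comparisons, and they define the classes. \qed
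\end{proof}

A \emph{$\zeta$-net} of a piece $\tau=(I,P,\beta)$ is a set of atoms $[E,a,\omega]$ with $E\subseteq I$ and $a\in P$ that has two properties. First, $\omega\le\omega_\tau(u,a)$ for all $u\in E$. Second, a pair that violates none of the atoms violates at most $\zeta$ constraints of $\tau$ at each direction.

\begin{lemma}\label{lem:net}
Let $\tau=(I,P,\beta)$ be a piece with $|P|\le m$, and let $\zeta=m/\rho^3$.
\begin{enumerate}[(a)]
\item A $\zeta$-net of $\rho^{O(1)}|P|$ atoms can be computed in $\rho^{O(1)}|P|\log m$ time.
\item If $\rho\ge3\Phi$, a $\zeta$-net of at most $|P|$ atoms can be computed in $O(|P|\log m)$ time.
\end{enumerate}
\end{lemma}

\begin{proof}
If $|P|\le z$, the empty set is a net. Otherwise compute a grid for $P$.

(a) For each $a\in A$, sort the directions at which other customers pass $a$. They divide $I$ into $O(|P|)$ arcs on which $\omega_\tau(\cdot,a)$ is constant. Take the corresponding atoms with their exact weights. Suppose $(x,k)$ violates none of them. Fix $u$, and let $a$ be the lowest active member of $A$, or $+\infty$ if there is none. Every violated constraint at $u$ belongs to an active customer below $a$. All such customers lie in one gap, so there are at most $z$ of them.

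(b) For each elementary arc $E$ and each $a\in A$, take the atom $[E,a,\omega]$ with
\[
\omega=\beta+w(\{v\in P:v\succeq_u a\text{ for all }u\in E\}).
\]
There are $\rho^{O(1)}\le|P|$ such atoms, and their weights are sums of class weights. Suppose $(x,k)$ violates none of them. Fix $u\in E$ and define $a$ as before. Again at most $z$ active customers lie below $a$.

If $a\ne+\infty$, its atom has weight at most $k$. The customers counted in $\omega_\tau(u,a)$ but not in this atom lie in the gap just below $a$. Hence $\omega_\tau(u,a)\le k+z\,w_{\max}$. Each step upward from $a$ lowers the constraint weight by at least $w_{\min}$. So at most $z\Phi+1$ violated constraints lie at or above $a$. The total is at most $3z\Phi\le\zeta$. \qed
\end{proof}

\subsection{Covering with Respect to a Point}\label{ss:cover}

Fix a point $y$, an arc $I$ and a set $P$ of $p$ customers. Activity in this subsection refers to $y$. A customer is \emph{unstable} on an arc if it is active at some but not all of its directions. It is \emph{$\zeta$-low} at $u$ if it is active at $u$ and fewer than $\zeta$ active customers of $P$ are below it. For an integer $Z\ge1$ and an arc $I'\subseteq I$, let $\Lambda_Z(I')$ be the set of customers of $P$ that are unstable on $I'$ or $Z$-low at some direction of $I'$.

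For $\gamma>0$, the $1$-low customers describe the inner zone of a conic in the dual arrangement. Linearity of such a zone is a long-standing question \cite{Niv}. We avoid it by using arcs whose sets are much larger than $Z$. The following bound then suffices. It adapts the halving argument for Davenport--Schinzel sequences of order three \cite{HS}.

\begin{lemma}\label{lem:count}
If $I$ is partitioned into consecutive arcs $I_1,\dots,I_s$, then
\[
\sum_{i=1}^s|\Lambda_Z(I_i)|\le6p+4Zs\log(2s).
\]
\end{lemma}

\begin{proof}
Each customer is unstable on at most two of the arcs. Say that $v$ \emph{appears} at $i$ if it is active throughout $I_i$ and $Z$-low somewhere in $I_i$. It remains to count appearances.

The indices $i$ for which $v$ is active throughout $I_i$ form an interval $[l_v,r_v]$, and we ignore $v$ if it is empty. Build a balanced binary search tree on $1,\dots,s$. Assign $v$ to the highest node $\mu$ in $[l_v,r_v]$, so that the whole interval lies in the subtree of $\mu$. An appearance of $v$ at $i\le\mu$ is \emph{inner} if $i>l_v$ and $v$ appears again in $(i,\mu]$. Inner appearances at $i>\mu$ are defined symmetrically. Each customer has at most four appearances that are not inner. Each index has at most $\log(2s)$ ancestors. So it suffices to show that, for fixed $i$ and $\mu$, fewer than $4Z$ customers assigned to $\mu$ have an inner appearance at $i$.

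By symmetry let $i<\mu$, and let $X$ be the set of these customers. They are all active throughout $I_i,\dots,I_\mu$. Call $v$ \emph{junior} to $v'$ if $l_v>l_{v'}$, or if $l_v=l_{v'}$ and $v$ is below $v'$ at a fixed direction of $I_{l_v}$. This is a total order on $X$. A junior is below its senior at some direction before $I_i$. This holds by definition if $l_v=l_{v'}$. Otherwise the arc $I_{l_v-1}$ has a direction at which $v$ is inactive and $v'$ is active. By Property~\ref{pro:basic}(a), a junior that is above its senior at a direction of $I_i$ stays above it afterwards.

Assume $|X|>2Z$, and let $S$ be the $2Z$ most senior members of $X$. For each $v'\in S$, choose a direction $u(v')\in I_i$ at which $v'$ is $Z$-low. Count the pairs $(v,v')\in(X\setminus S)\times S$ such that $v$ is below $v'$ at $u(v')$. There are at most $2Z(Z-1)$ of them. On the other hand, each $v\in X\setminus S$ is $Z$-low at a later direction at which all of $S$ is active. There it is below more than $Z$ members $v'$ of $S$, so it was already below each such $v'$ at $u(v')$. Hence $Z|X\setminus S|\le2Z(Z-1)$, and $|X|<4Z$. \qed
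\end{proof}

A \emph{schedule} of length $J\ge1$ for $b\ge2$ is a sequence $\rho_0,\dots,\rho_{J-1}$ such that, with
\[
m_0=b,\qquad m_{j+1}=m_j/\rho_j^2,\qquad \zeta_{j+1}=m_j/\rho_j^3,
\]
we have $144\log b\le\rho_j\le m_j^\eps$ for all $j$, and $\rho_{j-1}\le\rho_j^2$ for $j\ge1$.

Fix a schedule and assume $p\le b$. For $1\le j\le J$, a \emph{$j$-cover} is a partition of $I$ into arcs, each with a \emph{list} of at most $m_j$ customers of $P$. The list of an arc must contain every customer that is unstable on the arc or $\zeta_j$-low somewhere in it. The $0$-cover is the single arc $I$ with list $P$.

\begin{lemma}\label{lem:cover}
A $j$-cover with at most $\max\{1,32p/m_j\}$ arcs can be computed in $O(jp\log b)$ time. Its lists have total size at most $32p$.
\end{lemma}

\begin{proof}
We refine a $j$-cover with $s$ arcs into a $(j+1)$-cover with $s'$ arcs in $O(p\log b)$ time. Write $m=m_j$, $\rho=\rho_j$, $m'=m_{j+1}$, $\zeta=\zeta_{j+1}$ and $Z=\lceil2\zeta\rceil\le3\zeta$. The old list of an arc contains all customers that are $Z$-low somewhere in it. This is trivial for $j=0$, and otherwise it follows from $\zeta_j=m/\rho_{j-1}\ge\rho\zeta\ge Z$. If $p\le m'$, we keep the single arc with list $P$. So assume $p>m'$.

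\emph{Elementary lists.} An old arc whose list $L$ has at most $m'$ customers is kept. For any other old arc, sort the endpoints of the activity arcs of $L$, and compute a grid for $L$ in which every $\lfloor z\rfloor$-th endpoint is a prescribed direction. Then at most $z$ customers are unstable on any elementary arc. Refine the classes by the first and last elementary arcs that meet a customer's activity arc, and by whether it contains them. There are still $\rho^{O(1)}$ classes.

For an elementary arc $E$, let $Q$ be the set of customers of $L$ active throughout $E$. Let $a$ be the lowest member of $A$ such that at least $\zeta$ customers of $Q$ are below $a$ throughout $E$, or $+\infty$ if there is none. Let $L_E$ consist of the customers unstable on $E$ and the customers of $Q$ that are not above $a$ throughout $E$. Then $L_E$ is a union of classes, and it has three properties.
\begin{itemize}
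\item It contains every customer that is $\zeta$-low at some $u\in E$. Such a customer is in $L$, and it cannot be above $a$ at $u$.
\item We have $|L_E|<\zeta+2z\le Z$. Let $a'$ be the predecessor of $a$. Each member of $L_E$ is unstable on $E$, or lies in $G(E,a',a)$, or is one of the fewer than $\zeta$ members of $Q$ below $a'$ throughout $E$.
\item We have $L_E\subseteq\Lambda_Z(E)$. A customer $v\in L_E\cap Q$ satisfies $v\preceq_u a$ at some $u\in E$. All active customers of $L$ below $v$ at $u$ are in $L_E$, so there are fewer than $Z$ of them. Since $L$ contains all $Z$-low customers, $v$ is itself $Z$-low.
\end{itemize}

\emph{Merging.} Give a run of consecutive elementary arcs the list formed by their sets $L_E$ and the customers unstable on the run. This list is a union of classes, and it is contained in $\Lambda_Z$ of the run. Divide the old arc greedily into maximal runs whose lists have at most $m'$ customers. This is possible because $Z\le m'$. All decisions are made on classes in $\rho^{O(1)}$ time, and then the lists are written out.

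\emph{Counting.} Within each old arc, pair up consecutive new arcs. There are at least $(s'-s)/2$ pairs. By maximality, the union of each pair has $|\Lambda_Z|>m'$. Apply Lemma~\ref{lem:count} to the partition into pairs and unpaired arcs. Since $s'\le b^2$, we have $4Z\log(2s')\le36\zeta\log b\le m'/4$. Therefore
\[
\frac{s'-s}{2}\,m'\le6p+\frac{s'm'}{4},\qquad\text{that is,}\qquad s'\le\frac{24p}{m'}+2s .
\]
By induction $2s\le\max\{2,64p/m\}\le2p/m'$. So $s'\le32p/m'$, and the new lists have total size at most $32p$. The time bound follows from Lemma~\ref{lem:grid}. \qed
\end{proof}

The constant $32$ does not grow with $j$, because Lemma~\ref{lem:count} is applied to the whole of $P$ at every step. We now turn a cover into pieces.

\begin{lemma}\label{lem:sub}
Let $\sigma=(I,P,\beta)$ be a piece with $|P|\le b$, and let $1\le j\le J$. Suppose $(y,k)$ violates at most $\zeta_j$ constraints of $\sigma$ at each direction. In $O(j|P|\log b)$ time we can compute pieces with disjoint arcs, width at most $m_j$ and total size at most $32|P|$, such that:
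\begin{enumerate}[(a)]
\item every constraint of $\sigma$ violated by $(y,k)$ occurs in one of them with the same weight;
\item every constraint $(u,v)$ of one of them has weight at most $\max\{k,\omega_\sigma(u,v)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Compute a $j$-cover. For each arc $I'$ with a nonempty list $L$, let $D$ be the set of customers of $P\setminus L$ active throughout $I'$, and output $\tau=(I',L,\beta+w(D))$. To obtain $w(D)$, take the total active weight at one direction of $I'$ and subtract the active weight in $L$. The former is read from prefix sums over the sorted endpoints of the activity arcs.

Fix $u\in I'$. The customer of a violated constraint is $\zeta_j$-low, so it is in $L$. Consequently $\omega_\sigma(u,q)\le k$ for all $q\in D$.

For (a), let $(u,v)$ be violated. Every customer above $v$ is active, so it is in $L\cup D$. No member of $D$ is below $v$, since its constraint would be heavier than that of $v$. Hence $\omega_\tau(u,v)=\omega_\sigma(u,v)$.

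For (b), if all of $D$ is above $v$, then $\omega_\tau(u,v)\le\omega_\sigma(u,v)$. Otherwise let $q$ be the lowest member of $D$. Then $\omega_\tau(u,v)\le\omega_\sigma(u,q)\le k$. \qed
\end{proof}

\section{$(1|1)_R$-Centroid on the Plane}\label{sec:plane}

Subsection~\ref{ss:rounds} reduces an instance to a short sequence of narrower ones. Subsection~\ref{ss:det} runs this reduction with two different schedules, and Subsection~\ref{ss:rand} gives the randomized algorithm.

\subsection{Reducing the Width}\label{ss:rounds}

Let $\I$ have size $N$, width at most $b$ and floor $k_0$. Fix a schedule of length $J$. We work in rounds, and round $t$ produces a pair $(x_t,k_t)$.

Let $\VV^t_j$ be the set of constraints $(u,v)$ of $\I$ that are heavier than $k_{t-1}$ and for which $v$ is active at $u$ for at least $j$ of the points $x_1,\dots,x_{t-1}$. Constraints of different pieces are regarded as distinct. On an arc where the order of the numbers $\ip{x_s}u$ is constant, $\VV_j^t$ has a simple form for $1\le j<t$. Let $y_j$ be the point among $x_1,\dots,x_{t-1}$ with the $j$-th smallest value. A customer is active for at least $j$ of the points exactly when it is active for $y_j$. So on this arc, $\VV^t_j$ is the set of constraints violated by $(y_j,k_{t-1})$.

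Round $t$ has the following steps.
\begin{enumerate}
\item Divide the four quarters into $O(t^2)$ arcs, on each of which the order of $\ip{x_1}u,\dots,\ip{x_{t-1}}u$ is constant.
\item The pieces of \emph{depth} $0$ are the pieces of $\I$. For $1\le j\le\min\{J,t-1\}$, restrict each piece of $\I$ to each arc of Step~1, and apply Lemma~\ref{lem:sub} with $(y_j,k_{t-1})$. The resulting pieces have depth $j$.
\item Form an instance $\I_t$ with floor $k_{t-1}$. It contains all pieces of depth $J$ and, for each $j<J$, a $\zeta_{j+1}$-net of every piece of depth $j$. The nets come from Lemma~\ref{lem:net} with $m=m_j$ and $\rho=\rho_j$.
\item Compute the solution $(x_t,k_t)$ of $\I_t$. Stop if $f_\I(x_t)\le k_t$.
\end{enumerate}

\begin{lemma}\label{lem:rounds}
The procedure is well defined, and it stops with the solution of $\I$ within $6J+1$ rounds. In each round, the pieces of all depths have total size $O(J^3N)$ and are built in $O(J^4N\log b)$ time. The hidden constants are absolute.
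\end{lemma}

\begin{proof}
We prove the following claim by induction on $t$. For $1\le j\le J$, the set $\VV^t_j$ contains at most $\zeta_j$ constraints of any one piece of $\I$ at any one direction. This is the hypothesis of Lemma~\ref{lem:sub} needed in Step~2. For $t=1$ the sets are empty.

Suppose the claim holds up to round $t$. By Lemma~\ref{lem:sub}(b) and the first property of nets, $\I_1,\dots,\I_t$ are relaxations of $\I$, and $k_0\le k_1\le\dots\le k_t$. By Lemma~\ref{lem:sub}(a), for $s\le t$ and $j\le J$, each constraint in $\VV^s_j$ occurs with its own weight in a depth-$j$ piece of round $s$.

Fix a piece $\sigma$ of $\I$, a direction $u$ and an index $0\le j<J$. We bound the number of constraints of $\sigma$ at $u$ in $\VV^{t+1}_{j+1}$. There are none if $j\ge t$. Otherwise choose $j+1$ of the points $x_1,\dots,x_t$ with the smallest inner products with $u$, and let $x_s$ be the latest of them. Each constraint in question is heavier than $k_t\ge k_s$, and its customer is active for all the chosen points. So it belongs to $\VV^s_j$ and is violated by $(x_s,k_s)$. All these constraints therefore occur in a single piece, namely the depth-$j$ piece of round $s$ that comes from $\sigma$ and contains $u$. The pair $(x_s,k_s)$ violates no atom of the net of that piece. Hence there are at most $\zeta_{j+1}$ of them, which proves the claim.

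Next, no constraint of $\I$ is violated in $J+1$ rounds. If $t$ were the last of these rounds, the constraint would belong to $\VV^t_J$. It would then occur in $\I_t$, and $(x_t,k_t)$ could not violate it. By Lemma~\ref{lem:basis}, at most $6J$ rounds fail.

Finally, each round has $O(J^2)$ arcs and $J+1$ depths, so the size and time bounds follow from Lemma~\ref{lem:sub}. \qed
\end{proof}

\subsection{Deterministic Algorithms}\label{ss:det}

A long schedule with small ratios handles arbitrary weights.

\begin{lemma}\label{lem:slow}
There is an absolute constant $c\ge1$ such that every instance of size $N$ and width at most $b$, where $b\ge2$, can be solved in $O(N\log^cb)$ deterministic time.
\end{lemma}

\begin{proof}
A piece with $p$ customers can be replaced by $O(p^2)$ equivalent atoms in $O(p^2\log(2p))$ time, by sorting around each customer as in Lemma~\ref{lem:net}(a). Put $\rho=144\log b$. If $b<\rho^{1/\eps}$, make this replacement and apply Lemma~\ref{lem:atoms}.

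Otherwise let every $\rho_j$ equal $\rho$, and let $J=O(\log b)$ be the first index with $m_J<\rho^{1/\eps}$. Run the procedure with the nets of Lemma~\ref{lem:net}(a). In Step~4, replace the depth-$J$ pieces by atoms and apply Lemma~\ref{lem:atoms}. Each of the $O(J)$ rounds takes $N(J\rho)^{O(1)}$ time. \qed
\end{proof}

When the weights are comparable, the nets of Lemma~\ref{lem:net}(b) allow a schedule of constant length. The total size then grows by a factor polynomial in $J$, while the logarithm of the width shrinks by a factor exponential in $J$.

\begin{theorem}\label{thm:det}
For every $R\ge0$, a $(1|1)_R$-centroid and its weight loss can be computed deterministically in $O(n\log^cn)$ time, and also in time
\[
O\bigl(n\log n+n\sqrt{\log n}\,\log^c(2\Phi)\bigr).
\]
The latter is $O(n\log n)$ if $\log\Phi=O((\log n)^{1/(2c)})$, and in particular if the weights are equal or within a polylogarithmic factor of each other.
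\end{theorem}

\begin{proof}
The first bound is Lemma~\ref{lem:slow}. For the second, let $J$ be a constant to be fixed below, and put $\delta=(1-2\eps)^J$. Given a width bound $b$, let $\rho_j=m_j^\eps$. Then $m_j=b^{(1-2\eps)^j}$, $m_J=b^\delta$ and $\rho_{j-1}\le\rho_j^2$. For a constant $C$ depending on $J$ and all $b\ge b_0=(C\Phi)^C$, we have
\[
\rho_j\ge b^{\eps\delta}\ge\max\{144\log b,\,3\Phi\}.
\]
So this is a schedule, and Lemma~\ref{lem:net}(b) applies.

If $b<b_0$, we use Lemma~\ref{lem:slow}. Otherwise we run the procedure and solve each $\I_t$ recursively with width bound $b^\delta$. By Lemmas~\ref{lem:net}(b) and~\ref{lem:rounds}, the work outside the recursive calls is $O(N\log b)$. The recursive instances have total size at most $c_1J^4N$, where $c_1$ is absolute. We fix $J$ so large that
\[
c_1J^4\le(1-2\eps)^{-J/2}=\delta^{-1/2}.
\]

At level $i$ of the recursion, the width bound is $n^{\delta^i}$ and the total size is at most $4n\delta^{-i/2}$. Unless it is the last level, level $i$ therefore costs
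\[
O\bigl(n\delta^{-i/2}\cdot\delta^i\log n\bigr)=O\bigl(\delta^{i/2}n\log n\bigr).
\]
These costs sum to $O(n\log n)$. At the last level the width bound is still at least $2$, so $\delta^{-i}\le\log n$ and the total size is $O(n\sqrt{\log n})$. Lemma~\ref{lem:slow} spends $O(\log^cb_0)=O(\log^c(2\Phi))$ time per unit of size. \qed
\end{proof}

For $R=0$ and unit weights, $n-W^*(x)$ is the halfplane depth of $x$.

\begin{corollary}
A Tukey median of $n$ points on the plane can be computed in $O(n\log n)$ deterministic time.
\end{corollary}

\subsection{A Randomized Algorithm for Arbitrary Weights}\label{ss:rand}

This subsection follows Chan's technique \cite{Chan,CHJ}, with the gaps of a grid as subproblems.

A \emph{cell} is a piece $(I,P,\beta)$ together with $a^-,a^+\in P\cup\{\pm\infty\}$ such that $a^-$ is below $a^+$ throughout $I$. It keeps only the constraints $(u,v)$ with $a^-\preceq_uv\preceq_ua^+$. Solutions of families of cells, with floor $0$, are defined as before. The proof of Lemma~\ref{lem:basis} applies to them unchanged.

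\begin{theorem}\label{thm:rand}
For every $R\ge0$ and all positive weights, a $(1|1)_R$-centroid can be computed by a zero-error algorithm in $O(n\log n)$ expected time.
\end{theorem}

\begin{proof}
\emph{Splitting.} Let $\rho$ be a large constant and $m\ge\rho^{1/\eps}$. For a cell with $z<|P|\le m$, compute a grid with $a^-$ and $a^+$ prescribed, unless they are sentinels. For each elementary arc $E$ and each consecutive pair $a'\prec a$ between $a^-$ and $a^+$, form a cell with arc $E$, customers $G(E,a',a)$ and bounds $a',a$. Its base weight is $\beta$ plus the weight of the customers of $P$ above $a$ throughout $E$. These $\rho^{O(1)}$ cells have at most $m/\rho^4$ customers each. Together they have exactly the constraints of the original cell, with the same weights.

\emph{Testing.} Given $(x,k)$, let $S(u)$ be the set of active customers $v\succeq_ua^-$ of a cell. If $S(u)$ is empty or $a^+$ is an inactive customer, the cell has no violated constraint at $u$. Otherwise it has one exactly when $\beta+w(S(u))>k$. Each customer belongs to $S(u)$ along an arc, so one sort tests the whole cell in $O(m\log m)$ time.

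\emph{Recursion.} Give a family of cells with solution $(x,k)$ the value $(k,|x|)$, ordered lexicographically. Nested families of equal value have the same solution, so this is an LP-type problem whose constraints are the cells. Its dimension is at most six. To see this, apply Lemma~\ref{lem:basis} to all solutions of subfamilies that are failures. The cells containing the six constraints form a subfamily whose solution violates none of the six, and so is not a failure.

Let $T(m)$ be the expected time for at most $216$ cells with at most $m$ customers each. For $m<\rho^{1/\eps}$, replace the cells by $O(1)$ atoms. Otherwise split them and apply Lemma~\ref{lem:clarkson}. This gives
\[
T(m)\le c_2\log\rho\cdot T(m/\rho^4)+O(m\log m),
\]
where $c_2$ is absolute and only the last term has a constant depending on $\rho$. For large $\rho$ we obtain $T(m)=O(m\log m)$. The original problem consists of four cells. \qed
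\end{proof}

\section{A Lower Bound}\label{sec:lower}

The known lower bounds for depth \cite{ACGST,LS00} compare two sets of numbers by placing them on opposite sides of a point. We do the same, but we arrange that the answer can be read from the location of \emph{every} centroid. We use Ben-Or's bound \cite{BO}: in an algebraic computation tree with $h$ real inputs, the inputs that reach a given leaf at depth $d$ form a set with $2^{O(h+d)}$ connected components.

Call a vector in $\mathbb{R}^h$ \emph{exact} if it is a permutation of $(100,200,\dots,100h)$. Call it \emph{inexact} if its $\ell_\infty$-distance to the nearest exact vector equals $16$. Given $(c_1,\dots,c_h)$, put $c_{h+1}=100(h+1)$ and $\lambda=4h+9$. We create customers of unit weight, with coordinates $(X,Y)$, as follows.
\begin{itemize}
\item There are $\lambda$ \emph{left} customers $(-1,\alpha)$: two for each $\alpha=\pm100i$ with $1\le i\le h+1$, two for $\alpha=-40$, two for $\alpha=100(h+2)$, and one for $\alpha=2$.
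\item There are $\lambda-2$ \emph{right} customers $(1,-\xi)$: two for each $\xi=\pm c_i$ with $1\le i\le h+1$, two for $\xi=40$, and one for $\xi=-2$.
\end{itemize}
For an exact or inexact vector, each $\alpha=\pm100i$ with $i\le h+1$ is \emph{matched} with the unique $\xi$ within distance $16$ of it.

We then raise the second copy of each doubled customer slightly, and move all customers horizontally onto the curve $|X|=1-\eta'Y^2$ for a tiny $\eta'>0$. For exact and inexact vectors, the customers are now distinct and no three are collinear. Each has moved by at most $\eta$, where $\eta>0$ depends only on $h$ and is as small as we wish. By scaling the picture we may also assume $\gamma\le\eta$.

\begin{lemma}\label{lem:gadget}
For sufficiently small $\eta$, every $(1|1)_R$-centroid has $Y<3$ if the vector is exact, and $Y>3$ if it is inexact.
\end{lemma}

\begin{proof}
We first bound the optimal loss. Before the perturbation, consider the line through $(-1,s+\theta)$ and $(1,s-\theta)$, which rotates about $(0,s)$ as $\theta$ increases. The number $U$ of customers above it starts at $\lambda$. It drops at the times $\theta=\alpha-s$ and rises at the times $\theta=\xi+s$. Between these events, $2\lambda-2-U$ customers are below the line.

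Take $s=1$ for an exact vector and $s=9$ for an inexact one. In both cases each matched pair takes $U$ from $\lambda$ to $\lambda-2$ and back, and the final event takes $U$ to $\lambda-2$. The four events near $\theta=0$ take $U$ from $\lambda$ through the values
\[
\lambda-2,\ \lambda-1,\ \lambda-2,\ \lambda\quad(s=1),\qquad\qquad
\lambda-2,\ \lambda-3,\ \lambda-2,\ \lambda\quad(s=9).
\]
Distinct event times are at least $2$ apart. So the perturbation only splits each double event in two, and the range of $U$ is unchanged. Hence $W^*(0,1)\le\lambda$ in the exact case, and $W^*(0,9)\le\lambda+1$ in the inexact case.

Next we confine the centroids. Let $H=100(h+1)$. Suppose a closed halfplane contained $\mu$ customers before the perturbation, and its boundary has slope at most $H$ in absolute value. For small $\eta$, Lemma~\ref{lem:dre} gives $W^*(x)\ge\mu$ for every $x$ at vertical distance more than $1/2$ outside the halfplane.

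The halfplane $Y\le2$ contained $\lambda+1$ customers. So in the exact case every centroid has $Y\le5/2$.

For a matched pair $(\alpha,\xi)$, the closed halfplane above the line through $(-1,\alpha)$ and $(1,-\xi)$ contained $\lambda+2$ customers. In the inexact case, every centroid therefore satisfies
\[
Y\ge\frac{\alpha-\xi}2-\frac{\alpha+\xi}2\,X-\frac12
\]
for all matched pairs. The two pairs with $\alpha=\xi=\pm H$ give $Y\ge H|X|-1/2$. The matched pairs are symmetric under negation, so one of them has $\alpha-\xi=16$. It gives $Y\ge8-H|X|-1/2$. Adding the two inequalities yields $Y\ge7/2$. \qed
\end{proof}

\begin{theorem}\label{thm:lower}
Fix $R\ge0$. In the algebraic computation tree model, every deterministic or zero-error randomized algorithm that finds a $(1|1)_R$-centroid of at most $n$ customers needs $\Omega(n\log n)$ expected time in the worst case. This holds even if the weights are equal, no three customers are collinear, and the weight loss need not be reported.
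\end{theorem}

\begin{proof}
Let $h=\lfloor(n-16)/8\rfloor$, and fix the random choices of the algorithm. Given a vector, build the $8h+16$ customers in $O(h)$ steps, run the algorithm, and accept if its output has $Y<3$. By Lemma~\ref{lem:gadget}, this tree never rejects an exact vector and never accepts an inexact one.

Every path between two distinct exact vectors contains an inexact vector. So the exact vectors that reach one accepting leaf lie in different connected components of the set of inputs reaching that leaf. By Ben-Or's bound, only $2^{O(h+d)}$ of the $h!$ exact vectors are accepted within $d$ steps. The average time over the exact vectors is therefore $\Omega(h\log h)$. This holds for every outcome of the random choices, so some exact vector needs $\Omega(h\log h)$ expected time. \qed
\end{proof}

For $R=0$, the theorem is the lower bound for an arbitrary Tukey median conjectured in \cite{CHJ}.

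\section{Concluding Remarks}\label{sec:end}

We have shown that the zero-error randomized complexity of the $(1|1)_R$-centroid problem is $\Theta(n\log n)$ for all weights and all $R\ge0$. The deterministic complexity is also $\Theta(n\log n)$ for weights within a polylogarithmic factor of each other, which includes the Tukey median. The constants in our deterministic algorithms, including the exponent $c$, are large, and we have not tried to reduce them.

We were unable to prove a deterministic $O(n\log n)$ bound for unrestricted weights. The ratio $\Phi$ enters only through Lemma~\ref{lem:net}(b). If weights differ greatly, an error of a few heavy customers can hide many violated constraints of light ones, and the exact nets that avoid this cost a sort around every grid customer. Removing this dependence is the natural next problem.

\begin{thebibliography}{99}

\bibitem{ACGST} Aloupis, G., Cort\'es, C., G\'omez, F., Soss, M., Toussaint, G.: Lower bounds for computing statistical depth. Comput. Stat. Data Anal. 40 (2002)

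\bibitem{BO} Ben-Or, M.: Lower bounds for algebraic computation trees. In: Proc. 15th STOC (1983)

\bibitem{Chan} Chan, T.M.: An optimal randomized algorithm for maximum Tukey depth. In: Proc. 15th SODA (2004)

\bibitem{CHJ} Chan, T.M., Har-Peled, S., Jones, M.: Optimal algorithms for geometric centers and depth. SIAM J. Comput. 51 (2022). arXiv:1912.01639

\bibitem{CM} Chazelle, B., Matou\v{s}ek, J.: On linear-time deterministic algorithms for optimization problems in fixed dimension. J. Algorithms 21 (1996)

\bibitem{Cla} Clarkson, K.L.: Las Vegas algorithms for linear and integer programming when the dimension is small. J. ACM 42 (1995)

\bibitem{Dre} Drezner, Z.: Competitive location strategies for two facilities. Reg. Sci. Urban Econ. 12 (1982)

\bibitem{GW} G\"artner, B., Welzl, E.: Linear programming: randomization and abstract frameworks. In: Proc. 13th STACS (1996)

\bibitem{Hak83} Hakimi, S.L.: On locating new facilities in a competitive environment. Eur. J. Oper. Res. 12 (1983)

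\bibitem{Hak90} Hakimi, S.L.: Locations with spatial interactions: competitive locations and games. In: Discrete Location Theory. Wiley (1990)

\bibitem{HS} Hart, S., Sharir, M.: Nonlinearity of Davenport--Schinzel sequences and of generalized path compression schemes. Combinatorica 6 (1986)

\bibitem{Hot} Hotelling, H.: Stability in competition. Econ. J. 39 (1929)

\bibitem{LS00} Langerman, S., Steiger, W.: Computing a maximal depth point in the plane. In: Proc. Japan Conference on Discrete and Computational Geometry (2000)

\bibitem{LS03} Langerman, S., Steiger, W.: Optimization in arrangements. In: Proc. 20th STACS, LNCS 2607 (2003)

\bibitem{Mat91} Matou\v{s}ek, J.: Computing the center of planar point sets. In: Discrete and Computational Geometry: Papers from the DIMACS Special Year. AMS (1991)

\bibitem{Mat92} Matou\v{s}ek, J.: Efficient partition trees. Discrete Comput. Geom. 8 (1992)

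\bibitem{Mat95} Matou\v{s}ek, J.: Approximations and optimal geometric divide-and-conquer. J. Comput. Syst. Sci. 50 (1995)

\bibitem{Niv} Nivasch, G.: On the zone of a circle in an arrangement of lines. arXiv:1503.03462

\bibitem{YLL} Yu, H.-I., Lin, T.-C., Lee, D.T.: The $(1|1)_R$-centroid problem on the plane. arXiv:1608.03680 (2016)

\end{thebibliography}

\end{document}
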